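\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cell}{\mathcal{C}}
\newcommand{\mfd}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\trijr}{\mathcal{T}_\mathrm{JR}}
\newcommand{\twisted}{\mathbin{\widetilde{\times}}}

\begin{document}

\title{Crushing 3-manifold triangulations with a single surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Crushing a normal sphere or disc is a standard way to shrink a
    3-manifold triangulation, and the algorithms that use it depend on
    knowing how the topology can change. Jaco and Rubinstein settled this
    for orientable manifolds. Burton simplified their analysis and extended
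    it to non-orientable manifolds, by breaking crushing into elementary
    moves and examining each way in which a move can degenerate.

    We give a short proof of Burton's theorem that uses no intermediate
    moves. We show that a valid crushed triangulation, together with some
    copies of $B^3$, $S^3$, $\R P^3$ and $L_{3,1}$, is the result of one
    surgery along a family of disjoint spheres and discs. The same
    construction turns each invalid edge into a two-sided projective plane.
    One argument covers all compact 3-manifolds, regardless of boundary or
    orientability.
\end{abstract}

\maketitle

\section{Introduction}

Many algorithms in 3-manifold topology repeat one basic step: find a
non-trivial normal sphere or disc, and \emph{crush} it to obtain a smaller
triangulation. This operation was introduced by Jaco and Rubinstein
\cite{jr}, with roots in unpublished work of Casson. It underlies practical
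software for 3-sphere recognition and prime decomposition \cite{regina}, as
well as recent algorithms for factorising knots \cite{hss} and recognising
link complements \cite{dmt}.

Crushing is easy to carry out, but it can change the manifold. Its use is
justified by the \emph{crushing theorem} (Theorem~\ref{t-main} below), which
says that the changes come from a short list. In its general form this
theorem is due to Burton \cite{burton}, and the aim of this paper is to
prove it more simply.

Burton's proof has three parts. His \emph{crushing lemma} expresses the
operation as a sequence of atomic moves on cell decompositions. A case
analysis then finds the effect of each move, according to how the relevant
faces and edges are identified and which of them lie in the boundary.
Finally, for closed manifolds that contain two-sided projective planes, a
second case analysis and a parity argument show that invalid edges cannot
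appear during the sequence and then all vanish again. Later work builds on
this approach \cite{bphh,hss}.

In Section~\ref{s-surgery} we replace all three parts with one construction.
Cut the manifold along the normal surface and remove neighbourhoods of the
vertices. What remains splits along annuli, rectangles and M\"obius bands
into two pieces. One is an $I$-bundle. The other, apart from some balls and
solid tori, is the crushed triangulation with its vertices and edges drilled
out. We cap off all of the splitting surfaces at once, perform surgery along
them, and recognise the result on each side.

Nothing is flattened in this argument, so there are no degenerate
flattenings to classify. Boundary needs no separate treatment, since the
construction handles arcs just as it handles circles. Invalid edges need no
tracking, since they correspond exactly to the M\"obius bands.

The crushing lemma plays no role in our proof. Because it applies to
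arbitrary surfaces and triangulations and has other uses, we give a short
proof of it too, in Section~\ref{s-atomic}. Section~\ref{s-minimal} recovers
the 0-efficiency of minimal triangulations.

The pieces that we work with are well known. Product regions, chains of
truncated prisms, and the ways in which they give rise to $\R P^3$ and
$L_{3,1}$ go back to Jaco and Rubinstein \cite{jr}. Closest to our argument
is that of Barchechat \cite{bar-thesis,bar}, who works in orientable
manifolds, collapses such pieces in turn, and also arrives at $I$-bundles
bounded by spheres. For closed orientable manifolds Fowler \cite{fowler},
following Casson, gives a treatment using spines, which we know through the
accounts in \cite{burton,bphh}. Cutting spines along normal surfaces is also
central to the work of Matveev \cite{matveev} and of Martelli and Petronio
\cite{mp}. Our $I$-bundle is a version of Lackenby's parallelity bundle, and
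the idea of trading it for 2-handles appears in his work \cite{lackenby}.
What we add is the symmetric treatment of the two sides in
Lemma~\ref{l-surgery}, which yields the full theorem in one step.

\subsection{Preliminaries}

We work in the piecewise linear category, and manifolds may be disconnected
or empty. A \emph{generalised triangulation} $\tri$ is a finite set of
tetrahedra with some of their faces glued in pairs by affine maps; its
underlying space is $|\tri|$. Edges and vertices are identified only as the
face gluings dictate, and the same convention applies to decompositions into
other kinds of 3-cell. An edge is \emph{invalid} if the gluings identify it
with its own reverse, and $\tri$ is \emph{valid} if it has no such edge.
Every triangulation of a 3-manifold is valid.

A \emph{normal surface} is a properly embedded surface that meets each
tetrahedron in disjoint triangles (each cutting off a vertex) and
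quadrilaterals (each separating two opposite edges).

\begin{defn} \label{d-crush}
    To \emph{crush} a normal surface $S$ in $\tri$, we do the following.
    \begin{enumerate}
        \item Cut along $S$, and shrink each resulting copy of $S$ (or its
        double cover, if $S$ is one-sided) to a point. This gives a cell
        decomposition $\cell$.

        A tetrahedron with no quadrilaterals contributes one tetrahedron to
        $\cell$. A tetrahedron $abcd$ whose quadrilaterals separate $ab$
        from $cd$ contributes two \emph{purses}, each bounded by two
        triangles and two bigons. The triangles of one purse come from $abc$
        and $abd$, and those of the other from $acd$ and $bcd$. All other
        cells are \emph{footballs}, bounded by three or four bigons.

        \item Flatten each football to an edge and each purse to a triangle.
        For the first purse above this matches the corners $a,b,c$ with
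        $a,b,d$, and likewise for the second. The tetrahedra of $\cell$,
        with the resulting face gluings, form the \emph{crushed
        triangulation} $\trijr$. Nothing else is retained.
    \end{enumerate}
\end{defn}

Footballs have no triangular faces and each purse has two, so the purses are
joined along triangles into chains. The second step therefore says:
\begin{itemize}
    \item[($*$)] Two faces of tetrahedra of $\cell$ are glued in $\trijr$
    exactly when a chain of zero or more purses joins them, and their corners
    are matched by following this chain.
\end{itemize}

\begin{theorem}[Crushing theorem \cite{burton,jr}] \label{t-main}
    Let $S$ be a normal sphere or disc in a generalised triangulation $\tri$
    of a compact 3-manifold $\mfd$, which may have boundary and need not be
    orientable.
    \begin{enumerate}[\upshape(a)]
        \item If $\mfd$ contains no two-sided projective plane, then
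        $\trijr$ is valid.
        \item Whenever $\trijr$ is valid, it triangulates a 3-manifold that
        can be reached from $\mfd$ by finitely many steps of the following
        kinds:
        \begin{itemize}
            \item replace a connected sum $\mfd_1 \,\#\, \mfd_2$ by
            $\mfd_1 \sqcup \mfd_2$;
            \item cut along a properly embedded disc;
            \item discard a component homeomorphic to $B^3$, $S^3$,
            $\R P^3$, $L_{3,1}$, $S^2 \times S^1$ or $S^2 \twisted S^1$.
        \end{itemize}
    \end{enumerate}
\end{theorem}

This statement contains Theorem~2, Corollary~5 and Lemma~6 of \cite{burton},
the last of which is stated there for closed manifolds only. Burton's list
also permits filling a boundary sphere with a ball, a step that we will not
need.

To \emph{cone off} a subspace $P$ is to attach the cone $CP$ along $P$.
\emph{Surgery} along a properly embedded two-sided surface means cutting
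along it and then coning off each of the two copies of each component. For a
sphere this is the usual operation, and for a disc it is equivalent to
cutting alone.

We use three elementary facts. A properly embedded disc cuts a 3-ball into
two 3-balls. If $W$ is an $n$-ball, and $P$ is either $\partial W$ or an
$(n-1)$-ball in $\partial W$, then $W$ is homeomorphic to $CP$ by a map
fixing $P$. Dehn filling a solid torus along a curve that winds once or three
times around it gives $S^3$ or $L_{3,1}$ respectively.

\section{The surgery lemma} \label{s-surgery}

This section proves Theorem~\ref{t-main}. Lemma~\ref{l-surgery} describes a
surgery in terms of the two sides of a splitting, with no reference to
triangulations. Lemma~\ref{l-split} finds the splitting that belongs to a
normal surface, and Theorem~\ref{t-surgery} identifies the outcome.

\begin{defn} \label{d-complete}
    A compact 3-manifold $Z$ is \emph{coloured} if a compact subsurface of
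    $\partial Z$ is divided into red and blue \emph{regions} by disjoint
    properly embedded circles and arcs, called \emph{seams}, with both
    colours meeting along each seam.

    The \emph{completion} $\widehat{Z}$ is built in two steps. First cone off
    each seam, which attaches a disc called its \emph{cap}. Then, for each
    region $P$, cone off the surface $P^+$ formed by $P$ and the caps of its
    seams.
\end{defn}

Suppose that a region $P$ is a \emph{product} $\gamma \times I$ with seams
$\gamma \times \partial I$, where $\gamma$ is a circle or an arc. Then $P^+$
is a sphere or a disc in the boundary of the ball $C\gamma \times I$. We may
therefore identify the cone on $P^+$ with this ball, which we call a
\emph{plug}.

The main example is the \emph{exterior} $E(\mathcal{U})$ of a generalised
triangulation $\mathcal{U}$. To form it, remove small open neighbourhoods of
the vertices and much thinner ones of the edges, and colour the surfaces that
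they leave behind red and blue respectively. The blue region around an edge
is a row or cycle of rectangles. It is a product if the edge is valid, and a
M\"obius band if not. When $\mathcal{U}$ is valid, the plugs restore the edge
neighbourhoods, the caps fill out the red regions to the vertex links, and
the cones on these links restore the vertex neighbourhoods. Thus
\begin{equation} \label{e-exterior}
    \widehat{E(\mathcal{U})} \cong |\mathcal{U}|
    \quad \text{for every valid } \mathcal{U}.
\end{equation}

\begin{lemma}[Surgery lemma] \label{l-surgery}
    Let $X$ be a compact 3-manifold, let $R \subseteq \partial X$ be a union
    of disjoint spheres and discs, and form $N$ from $X$ by coning off each
    component of $R$. Suppose that $X$ is the union of compact 3-manifolds
    $Y$ and $Z$, where $A = Y \cap Z$ is a properly embedded surface with
    $\partial A$ transverse to $\partial R$. In both $Y$ and $Z$, colour $R$
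    red and $A$ blue. Then:
    \begin{enumerate}[\upshape(i)]
        \item for each red region $P$, the surface $P^+$ is a sphere or a
        disc;
        \item the union $A^+$ of $A$ and all the caps embeds properly in $N$
        as a two-sided surface that avoids the cone points, and surgery along
        it gives $\widehat{Y} \sqcup \widehat{Z}$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Cutting a sphere or disc along a circle or arc and capping both sides
    yields only spheres and discs. Repeating this for every seam proves~(i).

    For (ii), let $R_0$ be a component of $R$. Choose a point $p \in R_0$ on
    no seam, with $p \in \partial R_0$ if $R_0$ is a disc. Each seam in $R_0$
    cuts off a disc that avoids $p$, and any two of these discs are nested or
    disjoint. Keeping the seams fixed, push these discs a short way into the
    ball $CR_0$, with larger discs going deeper. They become disjoint
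    properly embedded discs in $CR_0$, each meeting $R_0$ in its seam alone.
    We take these as the caps.

    If $R_0$ contains $k$ seams then it has $k+1$ regions, and the caps cut
    $CR_0$ into $k+1$ balls. Each ball contains at least one region, and
    hence exactly one. By (i), the ball containing the region $P$ is a cone
    on $P^+$.

    Every seam has a red region of $Y$ on one side and a red region of $Z$ on
    the other. So $A^+$ divides $N$ into two parts: $Y$ with the cones on
    $P^+$ for its red regions $P$, and $Z$ with the cones on $P^+$ for its
    red regions $P$. To complete $Y$ and $Z$ it remains only to cone off the
    components of $A^+$ on each side, and this is what the surgery does.
\end{proof}

Now let $\tri$, $\mfd$ and $S$ be as in Theorem~\ref{t-main}. Form $X$ by
cutting $\mfd$ along $S$ and removing small open neighbourhoods of the
vertices of $\tri$. Let $R \subseteq \partial X$ consist of the vertex links
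and the two copies of $S$. These are all spheres and discs.

\begin{lemma} \label{l-split}
    There is a splitting $X = Y \cup Z$ as in Lemma~\ref{l-surgery} such
    that:
    \begin{enumerate}[\upshape(i)]
        \item $Z$ is an $I$-bundle over a compact surface, its red part is
        the $\partial I$-bundle, and its blue part is a union of fibres;
        \item as a coloured manifold, $Y$ is the disjoint union of
        $E(\trijr)$ and some \emph{hexagon bundles}, that is, bundles over an
        interval or a circle whose fibre is a hexagon with sides alternately
        red and blue.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Within $X$, each edge of $\tri$ is divided into \emph{segments}, and each
    face into one central hexagon and some \emph{trapezoids} between parallel
    normal arcs. Each tetrahedron is divided into \emph{prisms} between
    parallel normal discs, together with either one truncated tetrahedron (if
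    it has no quadrilaterals) or two \emph{wedges}. Truncated tetrahedra and
    wedges correspond to the tetrahedra and purses of $\cell$.

    Explicitly, suppose the quadrilaterals separate $ab$ from $cd$. The wedge
    along $ab$ has three red faces: a triangle at $a$, a triangle at $b$, and
    a quadrilateral. Its other faces are two trapezoids in $acd$ and $bcd$,
    and two hexagons in $abc$ and $abd$ that share a segment of $ab$.

    In the hexagon of each face of $\tri$, mark a thin strip along each of
    its three segments. From every truncated tetrahedron, shave off a thin
    neighbourhood of each of its six segments. From every wedge, shave off a
    thin neighbourhood of each trapezoid and of the shared segment. Do this
    so that the shavings meet the hexagons in the marked strips. Let $Z$ be
    the union of the prisms and the shavings, and let $Y$ be the union of the
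    shaved cells. The newly exposed faces form the blue surface $A$.

    Each prism or shaving has the form $(\text{polygon}) \times I$, with red
    part $(\text{polygon}) \times \partial I$. Its sides are trapezoids,
    strips and blue faces, and these pieces are glued to each other along
    trapezoids and strips. Fibre each trapezoid and strip by arcs parallel to
    its segments, and extend the fibration over each piece. This proves~(i).

    The cells of $Y$ are glued only along their (trimmed) hexagons. A shaved
    truncated tetrahedron is a copy of the exterior of a single tetrahedron.
    A shaved wedge is a product $(\text{hexagon}) \times [0,1]$ with sides
    alternately red and blue. For the wedge above, the red sides join the
    corners $a,b,c$ of $abc$ to the corners $a,b,d$ of $abd$, just as the
    corresponding purse does.

    These products join end to end in chains. A maximal chain that meets no
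    shaved tetrahedron is a component of $Y$, and is a hexagon bundle. Any
    other maximal chain is a collar on a hexagon of a shaved tetrahedron, and
    can be absorbed into that cell. After this, the shaved tetrahedra are
    glued according to rule~($*$), and so they form $E(\trijr)$.
\end{proof}

\begin{theorem} \label{t-surgery}
    Let $\tri$, $\mfd$ and $S$ be as in Theorem~\ref{t-main}. If $\trijr$ has
    $k$ invalid edges, then $\mfd$ contains $k$ disjoint two-sided projective
    planes. If $\trijr$ is valid, then $S$ belongs to a family of disjoint
    properly embedded spheres and discs in $\mfd$, surgery along which gives
    the disjoint union of $|\trijr|$ and some copies of $B^3$, $S^3$,
    $\R P^3$ and $L_{3,1}$.
\end{theorem}

\begin{proof}
    Apply Lemma~\ref{l-surgery} to the splitting of Lemma~\ref{l-split}. Here
    $N$ is the result of surgery on $\mfd$ along $S$, and deleting the two
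    cone points over the copies of $S$ leaves a copy of $\mfd - S$. We may
    thus regard $A^+$ as a surface in $\mfd$ disjoint from $S$, and surgery
    on $\mfd$ along $S \cup A^+$ gives $\widehat{Y} \sqcup \widehat{Z}$. We
    examine the pieces in turn.

    \smallskip
    \emph{The hexagon bundles.}
    A bundle over an interval is a ball. For a bundle over a circle, the
    monodromy is isotopic to a colour-preserving symmetry of the hexagon. It
    is not a reflection, since that would reverse a red side and place a
    M\"obius band in $R$. So it is a rotation of order one or three, and the
    bundle is a solid torus around which each seam winds once or three times.

    In either case the coloured surface has the form $\gamma \times S^1$,
    where $\gamma$ is an arc or a circle and each seam is
    $\gamma \times \{\text{point}\}$. All regions are products, and their
    plugs fit together to form $C\gamma \times S^1$. For the ball this adds a
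    collar, giving $B^3$. For the solid torus it is a Dehn filling along a
    seam, giving $S^3$ or $L_{3,1}$.

    \smallskip
    \emph{The exterior $E(\trijr)$.}
    We now know that all blue regions of $Y$ are products, except for one
    M\"obius band around each invalid edge of $\trijr$. Hence the two-sided
    surface $A^+$ consists of spheres, discs, and one projective plane for
    each invalid edge. This proves the first claim. From here on assume that
    $\trijr$ is valid. Then $A^+$ consists of spheres and discs, and the
    completion of $E(\trijr)$ is $|\trijr|$ by~\eqref{e-exterior}.

    \smallskip
    \emph{The $I$-bundle $Z$.}
    Each blue region is an $I$-bundle over a circle or an arc, and is trivial
    because it is not a M\"obius band. The plugs $C\gamma \times I$ for these
    regions therefore extend $Z$ to a larger $I$-bundle over a compact
    surface. Its $\partial I$-bundle consists of the surfaces $P^+$ for the
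    red regions $P$ of $Z$, and these are spheres and discs by
    Lemma~\ref{l-surgery}(i). Since the $\partial I$-bundle double covers the
    base, each component of the larger bundle is $D^2 \times I$,
    $S^2 \times I$, or the twisted $I$-bundle over $\R P^2$. Coning off the
    surfaces $P^+$ gives $B^3$, $S^3$ or $\R P^3$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
    Part~(a) follows from the first claim of Theorem~\ref{t-surgery}. For
    part~(b), the second claim shows that $|\trijr|$ is a 3-manifold, and we
    perform the surgery one component at a time. Surgery along a disc cuts
    along that disc, and surgery along a separating sphere undoes a connected
    sum. For a non-separating sphere, a regular neighbourhood of the sphere
    and a loop crossing it once is a punctured $S^2 \times S^1$ or
    $S^2 \twisted S^1$, and surgery amounts to splitting off this summand and
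    discarding it. Finally we discard the extra copies of $B^3$, $S^3$,
    $\R P^3$ and $L_{3,1}$.
\end{proof}

\section{The crushing lemma} \label{s-atomic}

This section is independent of Section~\ref{s-surgery}. We prove Burton's
crushing lemma \cite[Lemma~3]{burton} in its full generality, so the
triangulation may be ideal or invalid. The proof is a condensed form of his,
and the observation about footballs with an odd number of sides is taken from
it.

Here we allow a football to have any number $k \geq 2$ of bigon sides, and a
purse to have zero, one or two bigons. A \emph{bigonal pillow} is a football
with two sides, and a \emph{triangular pillow} is a purse with no bigons.
Flattening a pillow deletes it, and glues together the faces on either side
if there are two such faces. Flattening a bigon replaces it by an edge in the
cell on each side.

\begin{lemma}[Burton] \label{l-atomic}
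    For any normal surface in any generalised triangulation, $\trijr$ can be
    obtained from $\cell$ by flattening triangular pillows, bigonal pillows
    and bigons, one at a time.
\end{lemma}

\begin{proof}
    While footballs remain, choose one with the least number $k$ of sides. If
    $k=2$, flatten this pillow. If $k \geq 3$, flatten one of its bigons;
    when $k$ is odd, we can and do choose a bigon that is not glued to the
    same football. Purses remain purses. Every football keeps at least two
    sides, since only the chosen one can lose two at once, and only when
    $k \geq 4$. The number of bigons falls at each step, so eventually no
    footballs remain.

    Now flatten the remaining bigons, which turns every purse into a
    triangular pillow. So far we have changed neither the gluings between
    triangles nor the matching between the two triangles of any purse.
    Flattening the triangular pillows therefore glues the tetrahedra
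    according to rule~($*$).
\end{proof}

\section{Minimal triangulations} \label{s-minimal}

Burton gives two applications of his analysis. His algorithm for
non-orientable prime decomposition \cite[Algorithm~7]{burton} relies on
crushing only through the closed case of Theorem~\ref{t-main}, and needs no
change. We close with the other application, which is deduced just as in
\cite{burton,jr}.

A triangulation of a closed manifold is \emph{minimal} if no triangulation of
that manifold has fewer tetrahedra, and is \emph{0-efficient} if no normal
sphere in it contains a quadrilateral. A manifold is
\emph{$\mathbb{P}^2$-irreducible} if it has no two-sided projective plane and
each sphere in it bounds a ball.

\begin{corollary}[{\cite[Theorem~8]{burton}}]
    A minimal triangulation of a closed connected $\mathbb{P}^2$-irreducible
    3-manifold $\mfd$ is 0-efficient, unless $\mfd$ is $\R P^3$ or $L_{3,1}$.
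\end{corollary}

\begin{proof}
    The minimal triangulations of $S^3$ are its two one-tetrahedron
    triangulations, and both are 0-efficient \cite{jr}. So assume that $\mfd$
    is not $S^3$, $\R P^3$ or $L_{3,1}$. Crushing a normal sphere that
    contains a quadrilateral gives a valid triangulation $\trijr$ with fewer
    tetrahedra. Any surgery on $\mfd$ along disjoint spheres yields $\mfd$
    together with 3-spheres. By Theorem~\ref{t-surgery}, some component of
    $\trijr$ then triangulates $\mfd$, which contradicts minimality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bar-thesis}
A.~Barchechat, \emph{Minimal triangulations of reducible 3-manifolds},
Ph.D. thesis, University of California, Davis, 2003, arXiv:math/0307302.

\bibitem{bar}
A.~Barchechat, \emph{Connected sums of closed orientable triangulated
3-manifolds}, preprint, 2004, arXiv:math/0404309.

\bibitem{regina}
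B.~A. Burton, \emph{Computational topology with Regina: Algorithms,
heuristics and implementations}, Geometry and Topology Down Under,
Contemp. Math., vol. 597, Amer. Math. Soc., 2013, arXiv:1208.2504.

\bibitem{burton}
B.~A. Burton, \emph{A new approach to crushing 3-manifold triangulations},
Discrete Comput. Geom. \textbf{52} (2014), 116--139, arXiv:1212.1441.

\bibitem{bphh}
B.~A. Burton, T.~de~Paiva, A.~He, and C.~O.~Y. Hui, \emph{Crushing surfaces
of positive genus}, Algebr. Geom. Topol. \textbf{25} (2025), 4949--5012.

\bibitem{dmt}
A.~de~Mesmay and M.~Tancer, \emph{Recognition of link complements in doubly
exponential time}, preprint, 2026, arXiv:2612.35390.

\bibitem{fowler}
J.~Fowler, \emph{Finding 0-efficient triangulations of 3-manifolds},
senior thesis, Harvard University, 2003.

\bibitem{hss}
A.~He, E.~Sedgwick, and J.~Spreer, \emph{A practical algorithm for knot
factorisation}, 41st International Symposium on Computational Geometry,
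LIPIcs, vol. 332, 2025, pp.~55:1--55:15.

\bibitem{jr}
W.~Jaco and J.~H. Rubinstein, \emph{0-efficient triangulations of
3-manifolds}, J. Differential Geom. \textbf{65} (2003), 61--168.

\bibitem{lackenby}
M.~Lackenby, \emph{Links with splitting number one}, 2018, arXiv:1808.05495.

\bibitem{mp}
B.~Martelli and C.~Petronio, \emph{A new decomposition theorem for
3-manifolds}, Illinois J. Math. \textbf{46} (2002), 755--780.

\bibitem{matveev}
S.~Matveev, \emph{Algorithmic topology and classification of 3-manifolds},
Algorithms and Computation in Mathematics, vol.~9, Springer, 2003.

\end{thebibliography}

\end{document}
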